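\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\lr}{\langle r\rangle}
\newcommand{\curl}{\operatorname{curl}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

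\begin{document}
\title[Planar magnetoviscoelastic fluids without dissipation]{Global solutions for planar magnetoviscoelastic fluids in the absence of viscosity and Gilbert damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider incompressible magnetoviscoelastic fluids in $\bR^2$ with no diffusion in the equation for the deformation tensor. We prove that small localized perturbations of the rest state generate global classical solutions, with a smallness threshold that is independent of the viscosity and of the Gilbert damping. Both may vanish, in which case the system couples incompressible elastodynamics to the Schr\"odinger map flow and conserves energy. The conservative solutions scatter, and they are the limits, uniformly for all time, of the dissipative ones. The proof combines the null structure of two-dimensional transport with two normal forms, one of which removes the loss of derivatives in the magnetic stress.
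\end{abstract}

\maketitle

\section{Introduction}

A magnetoviscoelastic medium carries two kinds of waves: shear waves in the elastic network and spin waves in the magnetization. Viscosity attenuates the first kind and Gilbert damping the second, but either effect can be very weak. It is therefore natural to ask whether the stability of the rest state depends on dissipation at all. We show that in the plane it does not.

We study the following system on $\bR^2$:
\begin{equation}\label{sys}
\left\{\begin{aligned}
\partial_t u+u\cdot\nabla u-\nu\Delta u+\nabla\pi&=\nabla\cdot(FF^{\sT})-\nabla\cdot(\nabla m\odot\nabla m),\\
\nabla\cdot u&=0,\\
\partial_tF+u\cdot\nabla F&=(\nabla u)^{\sT}F,\\
\partial_tm+u\cdot\nabla m&=-\alpha\, m\times(m\times\Delta m)-\beta\, m\times\Delta m,\\
|m|&=1,\\
(u(0),F(0),m(0))&=(u_0,F_0,m_0).
\end{aligned}\right.
\end{equation}
The unknowns are the velocity $u$, the pressure $\pi$, the deformation tensor $F$ and the magnetization $m$, which takes values in $\mathbb S^2$. The constants $\nu\ge0$, $\alpha\ge0$ and $\beta>0$ are the viscosity, the Gilbert damping and the gyromagnetic ratio. The energy is conserved when $\nu=\alpha=0$.

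\medskip
The model was analyzed by Bene\v{s}ov\'a, Forster, Liu and Schl\"omerkemper \cite{BFLS} with an artificial diffusion for $F$. Jiang, Liu and Luo \cite{JLL} obtained small global solutions without that diffusion. Shao and Simonett \cite{SS}, whose article is our starting point, did so for a non-isothermal model with temperature-dependent coefficients. These two works adapt the theory of viscoelastic fluids in \cite{LLZ,CZ}. Their nonlinear terms are absorbed by the dissipation, so they require $\nu,\alpha>0$, and the admissible size of the data shrinks to zero with $\nu$ and $\alpha$.

Without dissipation one has to rely on dispersion. For constant $m$ and $\nu=0$, system \eqref{sys} is incompressible neo-Hookean elastodynamics. Global existence of small solutions is due to Sideris and Thomases \cite{ST} in $\bR^3$, and to Lei \cite{Lei} and Wang \cite{Wang} in $\bR^2$. Cai, Lei, Lin and Masmoudi \cite{CLLM} made the planar result uniform in $\nu$. For the uncoupled Schr\"odinger map flow we refer to \cite{BIKT,LSZ}, and for the limit $\alpha\to0$ in dimensions at least three to \cite{GH}. A viscous fluid without elasticity, coupled to an undamped magnetization, is treated in \cite{HZ} in $\bR^3$ and in the recent preprint \cite{NSSM} in $\bR^2$.

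The work closest to ours is that of Hao, Huang, Jiang and Zhao \cite{HHJZ}, who proved global existence and scattering for small data when $\nu=\alpha=0$ in $\bR^3$. To our knowledge, neither the planar conservative problem nor a threshold uniform in $(\nu,\alpha)$ has been treated before.

\medskip
In the plane, shear waves decay only like $t^{-1/2}$, so the quadratic terms are far from integrable in time. Spin waves decay at the borderline rate $t^{-1}$, and those whose group velocity equals the shear speed travel together with the elastic wave. The two equations have no common scaling, so the scaling vector field on which \cite{Lei,CLLM} are built cannot be commuted with the system. Finally, the magnetic stress loses derivatives. We deal with these difficulties as follows.

First, at high order we commute only with translations and the rotation, and we apply the \emph{same} number of vector fields to $m$ as to $u$ and $F$. This gives $m$ one derivative less than the energy suggests. In return, every commutator with a transport term is a null form, except for the term in which all vector fields fall on the transporting field.

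Second, we remove that term from the elastic equations by passing to a good unknown in the sense of Alinhac \cite{Ali}. Our count of derivatives makes the magnetic stress lose two derivatives. Since the Schr\"odinger equation has higher order than the elastic system, this loss can be removed by a normal form. Normal forms go back to Shatah \cite{Sha}, and were used for planar elastodynamics in \cite{Wang}.

Third, the scaling field and the Galilean field are each applied once, at low order and to their own equation, and the resulting norms may grow slowly. Inside the light cone we combine a variant of the Klainerman-Sideris inequality \cite{KS} with the Strichartz estimate. The sharp decay rates, which the energy estimate requires, come from a multiplicative Sobolev inequality applied under the Duhamel integral.

\medskip
Section~\ref{S:main} contains the main results. In Section~\ref{S:form} we rewrite \eqref{sys} in terms of stream functions and collect some inequalities. Section~\ref{S:decay} proves the decay estimates. Section~\ref{S:global} proves the energy estimate and the main theorems. The Appendix treats the linear equations.

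\medskip\noindent
{\bf Notation:} As in \cite{SS}, $[\nabla u]_{ij}=\partial_iu_j$, $[\nabla\cdot A]_i=\partial_jA_{ji}$ and $[\nabla m\odot\nabla m]_{ij}=\partial_im\cdot\partial_jm$. Thus $\nabla\cdot(v\otimes w)=\partial_k(v_kw)$. Repeated indices are summed. The indices $j,k$ range over $\{1,2\}$, the indices $\mu,\rho$ over $\{0,1,2\}$, and $\partial_0=\partial_t$. We put $r=|x|$, $\lr=\langle x\rangle=(1+r^2)^{1/2}$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $\Omega=x_1\partial_2-x_2\partial_1$. The Helmholtz projection is $\bP$, and $\cR$ is the Fourier multiplier of degree zero defined by $\nabla^\perp\cR A=\bP\nabla\cdot A$. The $L_2$ inner product is $(\cdot|\cdot)$. Constants implied by $\lesssim$ may depend on $\beta$, but never on $\nu$, $\alpha$ or time.

\medskip\noindent
{\bf Assumptions:} Throughout,
\begin{itemize}
\item $\nu,\alpha\in[0,1]$ and $\beta>0$;
\item $u_0$, $F_0-I_2$ and $m_0-e_3$ are Schwartz functions with
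\[
\nabla\cdot u_0=0,\qquad \nabla\cdot F_0=0,\qquad \det F_0=1,\qquad |m_0|=1.
\]
\end{itemize}

\section{Main Theorem}\label{S:main}

We write $z=(u,F-I_2,m-e_3)$.

\begin{theorem}\label{T:global}
There are an integer $s$ and constants $\ve_*,C>0$, depending only on $\beta$, with the following property. If
\[
\ve_0:=\|\langle x\rangle^{s+2}(u_0,F_0-I_2,m_0-e_3)\|_{H^s}\le\ve_*,
\]
then for all $\nu,\alpha\in[0,1]$ system \eqref{sys} has a unique global solution with
\[
z\in C([0,\infty);H^{s-1})\cap C^1([0,\infty);H^{s-3}).
\]
It satisfies $\|z(t)\|_{H^s}\le C\ve_0(1+t)^{C\sqrt{\ve_0}}$ and, for $|a|\le20$,
\begin{equation}\label{decay}
|\partial^a(u,F-I_2)(t,x)|\le\frac{C\ve_0}{(1+t+|x|)^{1/2}},\qquad
|\partial^a(m-e_3)(t,x)|\le\frac{C\ve_0}{(1+t)^{1/2}\langle x\rangle^{1/2}} .
\end{equation}
\end{theorem}

\begin{theorem}\label{T:limit}
Fix data as in Theorem~\ref{T:global}, and denote the solution by $z^{\nu,\alpha}$.
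\begin{itemize}
\item[{\em (i)}] The map $(\nu,\alpha)\mapsto z^{\nu,\alpha}$ is continuous from $[0,1]^2$ to $L_\infty((0,\infty);W^{20}_\infty)$. In particular, $z^{\nu,\alpha}\to z^{0,0}$ uniformly in space and time as $(\nu,\alpha)\to0$.
\item[{\em (ii)}] For $\nu=\alpha=0$ there is a solution of the linear equations
\[
\partial_tu^+=\nabla\cdot(H^+)^{\sT},\qquad\partial_tH^+=(\nabla u^+)^{\sT},\qquad\partial_t\psi^+=i\beta\Delta\psi^+
\]
such that $\|(u-u^+,\,F-I_2-H^+,\,m_1-im_2-2\psi^+)(t)\|_{H^{30}}\le C\ve_0(1+t)^{-2/5}$.
\end{itemize}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[]
\item[(i)] The constraints on $F_0$ are those of \cite[Theorem~2.2]{SS}. They hold if $F_0$ is the deformation gradient of an area-preserving diffeomorphism.
\item[(ii)] For $m_0\equiv e_3$ we recover, for Schwartz data, the global existence results of \cite{Lei,Wang,CLLM}.
\item[(iii)] When $\nu,\alpha,\beta$ are constant, the temperature equation of \cite{SS} decouples and the remaining equations are \eqref{sys}. We do not treat temperature-dependent $\nu,\alpha,\beta$, and we make no claim about large data.
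\item[(iv)] Compared with \cite{JLL,SS}, our data are localized and $s$ is very large. We have not tried to reduce $s$.
\end{itemize}
\end{remark}

\section{Equivalent formulation and preliminary inequalities}\label{S:form}

From now on the initial time is $t=1$. Until Section~\ref{S:proofs} we assume $\nu,\alpha>0$.

Let $\Gamma$ denote any of $\partial_1,\partial_2,\widetilde\Omega$, where $\widetilde\Omega$ is the Lie derivative along the rotation field. It equals $\Omega$ on scalars, in particular on the components of $m$, and differs from $\Omega$ by a constant matrix on vectors and tensors. A word $\Gamma^a$ of length $|a|$ commutes with the tensor operations $\nabla$, $\nabla^\perp$, $\nabla\cdot$, $\bP$, $\cR$, and obeys the Leibniz rule. We put
\[
[h]_n=\Big(\sum_{|a|\le n}|\Gamma^ah|^2\Big)^{1/2},\qquad\|h\|_n=\|[h]_n\|_{L_2},\qquad|h|_n=\|[h]_n\|_{L_\infty}.
\]

The constraints $\nabla\cdot F=0$ and $\det F=1$ are transported by the flow. Hence the fields
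\[
V_0=u,\qquad V_j=(F-I_2)e_j
\]
are solenoidal, and we write $V_\mu=\nabla^\perp\phi_\mu$. We regard $(V_1,V_2)$ as a tensor and $(\phi_1,\phi_2)$ as a vector. At $t=1$ the $\phi_\mu$ can be chosen in the Schwartz class, and Hardy's inequality gives $\|\langle x\rangle^{s+1}\phi(1)\|_{H^s}\lesssim\ve_0$.

\begin{lemma}\label{L:local}
There is a solution on a maximal interval $[1,T_*)$ with $\Gamma^a(\phi,z)\in C^1([1,T_*);L_2)$ for every word $a$. If $T_*<\infty$, then $\|z(t)\|_{H^4}$ is unbounded.
\end{lemma}
\begin{proof}
We apply \cite[Theorem~2.1]{SS} with constant coefficients. For each $n\ge2$ it gives a unique solution with $(V,\nabla m)\in C(J;H^n)$, on an interval $J$ whose length depends only on the norm of the data. Since $\nu,\alpha>0$, the standard tame energy estimate bounds the growth of every $H^n$ norm in terms of $\nu$, $\alpha$ and $\|(V,\nabla m)\|_{W^1_\infty}$. This gives the continuation criterion. Rotated solutions are solutions, so their difference quotients in the angle solve linear systems with smooth coefficients, to which the same energy estimates apply. By induction, $\widetilde\Omega^nz$ lies in every Sobolev space. Finally, $\partial_t\phi$ is a sum of derivatives $\partial^aV$ and of $\cR$ applied to quadratic terms, so $\phi$ has the same regularity.
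\end{proof}

Put $Y=(-\phi_2,\phi_1)$. Then $F$ is the adjugate of $I_2-(\nabla Y)^{\sT}$. Since $\det F=1$, the matrix $F^{-1}$ is the Jacobian of $x-Y$. This fact and the equation for $F^{-1}$ give
\begin{equation}\label{Y}
\partial_\mu Y=V_\mu-Q_\mu,\qquad Q_\mu:=V_\mu\cdot\nabla Y .
\end{equation}
In particular, the columns of $F$ commute as vector fields. With $\sigma=\nabla m\odot\nabla m$, we obtain
\begin{equation}\label{V}
\begin{aligned}
\partial_\mu V_\rho-\partial_\rho V_\mu&=N_{\mu\rho}:=V_\rho\cdot\nabla V_\mu-V_\mu\cdot\nabla V_\rho,\\
\partial_tV_0-\partial_jV_j-\nu\Delta V_0&=N+f,\qquad N:=\bP(V_j\cdot\nabla V_j-V_0\cdot\nabla V_0),\quad f:=-\bP\nabla\cdot\sigma .
\end{aligned}
\end{equation}
For $m$ we use the stereographic coordinate $\psi=(m_1-im_2)/(1+m_3)$. With $\lambda=\alpha+i\beta$ and $\omega=(1+|\psi|^2)^{-2}$,
\begin{equation}\label{psi}
\partial_t\psi-\lambda\Delta\psi=\cN:=-u\cdot\nabla\psi-\frac{2\lambda\bar\psi}{1+|\psi|^2}\,\partial_k\psi\,\partial_k\psi,\qquad
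\sigma=4\omega\Re(\nabla\psi\otimes\nabla\bar\psi).
\end{equation}

Our first normal form is
\begin{equation}\label{chi-def}
\chi_\mu=\phi_\mu+\cR(Y\otimes V_\mu).
\end{equation}
Differentiate $\nabla^\perp\chi_\mu=V_\mu+\bP\nabla\cdot(Y\otimes V_\mu)$ and insert \eqref{Y} and \eqref{V}. The terms $N_{\mu\rho}$ and $N$ cancel against the products $V\otimes V$ that come from $\partial Y\otimes V$. This leaves
\begin{equation}\label{chi}
\partial_\mu\chi_\rho-\partial_\rho\chi_\mu=\cR C_{\mu\rho},\qquad\partial_t\chi_0-\partial_j\chi_j-\nu\Delta\chi_0=\cR C_0,
\end{equation}
where
\begin{align*}
C_{\mu\rho}&=Q_\rho\otimes V_\mu-Q_\mu\otimes V_\rho+Y\otimes N_{\mu\rho},\\
C_0&=Q_j\otimes V_j-Q_0\otimes V_0+Y\otimes(N+f)-\sigma-\nu\Xi,\qquad\Xi=\Delta Y\otimes u+2\partial_kY\otimes\partial_ku .
\end{align*}
For $\chi=(\chi_0,\chi')$ with $\chi'=(\chi_1,\chi_2)$, let
\[
\cL\chi=(\nabla\cdot\chi',\nabla\chi_0),\qquad\Pi\chi=(\chi_0,0),\qquad\cB=\cL+\nu\Delta\Pi .
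\]
Then $\partial_t\chi=\cB\chi+G$ with $G=\cR(C_0,C_{01},C_{02})$. The semigroup $e^{t\cB}$ is contractive on $L_2$ and commutes with $\Gamma$.

We cover the plane by $A_0=\{r<2\}$ and the annuli $A_l=\{l<r<l+2\}$, $l\ge1$.

\begin{lemma}\label{L:annuli}
The following hold with constants independent of $A=A_l$.
\begin{itemize}
\item[{\em (i)}] $\|[h]_n\|_{L_\infty(A)}\lesssim(1+l)^{-1/2}\|[h]_{n+2}\|_{L_2(A)}$.
\item[{\em (ii)}] If $\sum_i|a_i|\le n$, then $\|\prod_i\Gamma^{a_i}h_i\|_{L_2(A)}\lesssim\sum_i\|[h_i]_n\|_{L_2(A)}\prod_{i'\ne i}\|h_{i'}\|_{L_\infty(A)}$.
\item[{\em (iii)}] If $p\in\{2,\infty\}$, $n\le M$ and $R\ge1$, then $\|[h]_n\|_{L_p(A)}\lesssim R^n\|h\|_{L_p(A)}+R^{n-M}\|[h]_M\|_{L_p(A)}$.
\end{itemize}
Moreover,
\begin{equation}\label{radial}
r|h|^2\lesssim(\|h\|_0+\|\Omega h\|_0)(\|\nabla h\|_0+\|\nabla\Omega h\|_0),\qquad\lr[h]_n^2\lesssim\|h\|_{n+3}\|\nabla h\|_{n+3}.
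\end{equation}
\end{lemma}
\begin{proof}
In polar coordinates on $A_l$, $l\ge1$, the quantity $[h]_n$ is uniformly comparable to the sum of all derivatives of order at most $n$ in the radius and the angle. The area element is comparable to $l$ times that of the fixed cylinder $(0,2)\times\mathbb S^1$. So (i)--(iii) are the Sobolev, Moser and interpolation inequalities on that cylinder, or on the disc $A_0$.

Integrating $\partial_r|h|^2$ from $r$ to infinity gives $r\int_{\mathbb S^1}|h(r\,\cdot)|^2\le2\|h\|_0\|\nabla h\|_0$. Sobolev's inequality on $\mathbb S^1$ then gives the first bound in \eqref{radial}. The second follows from the first, and near the origin from (i), because $r^{-1/2}\in L_2(A_0)$.
\end{proof}

The identity $r\,\nabla^\perp g\cdot\nabla h=\partial_rg\,\Omega h-\Omega g\,\partial_rh$ and the Leibniz rule give the null form estimate
\begin{equation}\label{null}
[\nabla^\perp g\cdot\nabla h]_n\lesssim\lr^{-1}[g]_{n+1}[h]_{n+1}.
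\end{equation}

\begin{lemma}\label{L:product}
Let $|\psi|_3\le1$ and let $\Phi$ be smooth. Suppose that $|a_i|\le s$, that $\sum_i|a_i|\le s+3$, and that at least two of the words $a_i$ contain a translation. Then
\[
\Big\|\Phi(\psi)\prod_i\Gamma^{a_i}\psi\Big\|_{L_2}\lesssim|\nabla\psi|_2\|\psi\|_s .
\]
Any of the factors may be replaced by its complex conjugate.
\end{lemma}
\begin{proof}
Write each factor as a combination of terms $\Gamma^{a_i'}h_i$ with $|a_i'|\le\max\{|a_i|-3,0\}$. Here $h_i=\Gamma^c\nabla\psi$ with $|c|\le2$ if $a_i$ contains a translation, and $h_i=\Gamma^c\psi$ with $|c|\le3$ otherwise. The hypotheses imply $\sum_i|a_i'|\le s-3$. Apply Lemma~\ref{L:annuli}(ii) with $n=s-3$. In each resulting term, at least one factor containing $\nabla\psi$ is measured in $L_\infty$.
\end{proof}

\section{Decay estimates}\label{S:decay}

\subsection{A priori assumptions}
Let $J=x+2i\beta t\nabla$ be the Galilean field. Let $c_0\in(0,1/4]$ be the constant of Lemma~\ref{L:wave}. Put $\eta(t,x)=\eta_0(r/(c_0t))$, where $\eta_0$ is smooth, $0\le\eta_0\le1$, $\eta_0=1$ on $[0,1]$, and $\eta_0=0$ on $[2,\infty)$. We call $\{r\le c_0t\}$ the \emph{inner region} and its complement the \emph{outer region}. In the outer region $t+r\lesssim\lr$.

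Put $\gamma=1/20$ and $\ve=\sqrt{\ve_0}$. The notation $t^{q+}$ stands for $t^{q+C\delta}$, where $C$ is an absolute constant that may change from line to line. We fix $\delta>0$ so small that each of the finitely many numbers $C\delta$ is less than $1/100$. We then fix an integer $s\ge53+500/\delta$ and define
\[
E(t)=\|\phi\|_s^2+\|V\|_s^2+\|\psi\|_s^2 .
\]
We assume that $T<T_*$ and that, for $t\in[1,T]$,
\begin{subequations}\label{boot}
\begin{align}
E(t)^{1/2}+\Big(\nu\int_1^t\|u\|_s^2\,d\tau\Big)^{1/2}&\le\ve t^\delta,\label{B1}\\
(t+r)^{1/2}[\phi]_{21}+(\lr t)^{1/2}[\psi]_{21}&\le\ve,\label{B2}\\
t\|\eta V(t)\|_0+\|\tau\eta V\|_{L_6((1,t);L_\infty)}&\le\ve t^\gamma,\label{B3}\\
\|J\psi(t)\|_0+\|J\psi\|_{L_4((1,t);L_\infty)}&\le\ve t^\gamma.\label{B4}
\end{align}
\end{subequations}

\begin{proposition}\label{P:boot}
If $\ve$ is sufficiently small, independently of $\nu,\alpha,T$, then \eqref{boot} holds with $C\ve^2$ in place of $\ve$.
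\end{proposition}

The proof is completed in Section~\ref{S:close}. Below, $I=[S,2S]\cap[1,T]$ is an arbitrary dyadic interval with $S\ge1$.

\begin{lemma}\label{L:interp}
Under the assumptions \eqref{boot},
\begin{gather}
(t+r)^{1/2}[\phi]_{50}+(\lr t)^{1/2}[\psi]_{50}\lesssim\ve t^{0+},\qquad
t\|\eta V\|_{50}+\|[J\psi]_{50}\|_{L_2(r\le t)}\lesssim\ve t^{\gamma+},\label{I1}\\
\int_I|\eta V|_{50}\,dt\lesssim\ve S^{-1/6+\gamma+},\qquad\int_I|\nabla\psi|_{20}\,dt\lesssim\ve,\qquad\int_It|\nabla\psi|_{49}^2\,dt\lesssim\ve^2S^{0+}.\label{I2}
\end{gather}
\end{lemma}
\begin{proof}
Use Lemma~\ref{L:annuli}(iii) with $n=50$, $M=s-3$ and $R=t^{\delta/50}$. The first term there costs a factor $t^\delta$. The second carries a factor at most $t^{-10}$ and is controlled by \eqref{B1} and Lemma~\ref{L:annuli}(i). For $J\psi$ we use only the annuli meeting $\{r\le t\}$, on which $[J\psi]_{s-3}\lesssim t[\psi]_{s-2}$. This proves \eqref{I1}. With $q(t)=\sup_{r\le t}[J\psi]_{50}$, it also gives
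\[
\big\|t|\eta V|_{50}\big\|_{L_6(I)}+\|q\|_{L_4(I)}\lesssim\ve S^{\gamma+}.
\]
For $r\le t$, the definition of $J$ yields $t[\nabla\psi]_n\lesssim[J\psi]_n+\lr[\psi]_n$. For $r\ge t$ we use $[\nabla\psi]_n\lesssim[\psi]_{n+1}$. Therefore
\[
t|\nabla\psi|_{20}\lesssim\ve+q,\qquad t|\nabla\psi|_{49}\lesssim\ve t^{0+}+q,
\]
and \eqref{I2} follows from H\"older's inequality.
\end{proof}

In particular, $|\psi|_{50}\lesssim1$, which we use without comment.

\subsection{Estimates of the $\psi$-equation}
We claim that $n_1(t):=\|(t+r)[\cN]_{45}\|_{L_2}$ satisfies
\begin{equation}\label{n1}
\int_In_1\,dt\lesssim\ve^2S^{\gamma/2+}.
\end{equation}

The cubic part of $\cN$ is bounded by $[\psi]_{45}[\nabla\psi]_{45}^2$. Its contribution to $n_1$ is at most a constant times
\[
\big(t|\nabla\psi|_{45}^2+\big\|r[\psi]_{46}^2\big\|_{L_\infty}\big)\|\psi\|_{46},
\]
whose integral over $I$ is $\lesssim\ve^3S^{0+}$ by Lemma~\ref{L:interp}.

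In the outer region, \eqref{null} gives $(t+r)[u\cdot\nabla\psi]_{45}\lesssim[\phi]_{46}[\psi]_{46}$. This has $L_2$ norm $\lesssim\ve^2t^{-1+}$ there.

In the inner region we use
\[
2i\beta t\,u\cdot\nabla\psi=u\cdot J\psi-(x\cdot u)\psi,\qquad x\cdot u=-\Omega\phi_0 .
\]
The first term contributes $\lesssim\ve t^{\gamma+}|\eta V|_{45}$, whose integral is $\lesssim\ve^2S^{-1/6+2\gamma+}\lesssim\ve^2$. The two expressions for $x\cdot u$ show that $[x\cdot u]_{45}^2\lesssim\lr[u]_{45}[\phi]_{46}$. By \eqref{I1}, the second term therefore contributes at most
\[
C\ve t^{-1/2+}\|\eta V\|_{45}^{1/2}\|\phi\|_{46}^{1/2}\lesssim\ve^2t^{-1+\gamma/2+}.
\]
This proves \eqref{n1}.

Summing over dyadic intervals and applying Lemma~\ref{L:schr} with $n=40$, we obtain
\begin{equation}\label{psi-improved}
(\lr t)^{1/2}[\psi]_{40}\lesssim\ve^2,\qquad\|J\psi(t)\|_{44}+\|J\psi\|_{L_4((1,t);L_\infty)}\lesssim\ve^2t^{\gamma/2+}.
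\end{equation}
This improves \eqref{B4} and the second half of \eqref{B2}.

\subsection{Estimates of the $\chi$-equation}
We claim that $n_2(t):=\|G\|_{30}+\|(t+r)[\nabla G]_{30}\|_{L_2}$ satisfies
\begin{equation}\label{n2}
\int_In_2\,dt\lesssim\ve^2S^{\gamma/2+}.
\end{equation}
The commutator of $x_k$ with $\bP\nabla\cdot$ is a bounded Fourier multiplier. Hence it suffices to estimate $\|C\|_{30}+\|(t+r)[\nabla\cdot C]_{30}\|_{L_2}$ for each term $C$ of $C_0$ and $C_{0j}$. We shall use that $\bP$ is bounded on $L_2(|x|\,dx)$; see Stein \cite{Stein}.

\emph{Cubic terms.} Let $Q$ be any of $Q_\mu$, $N_{\mu\rho}$, $N$. Then
\begin{equation}\label{Q}
\|(t+r)^{1/2}[Q]_{35}\|_{L_2}\lesssim\ve^2t^{-1+}.
\end{equation}
Indeed, we may discard $\bP$. In the outer region we use \eqref{null} and \eqref{I1}. In the inner region the bound is $t^{1/2}\|\eta V\|_{38}^2\lesssim\ve^2t^{-3/2+2\gamma+}$. By \eqref{I1}, any product $C$ of $Q$ or $\nabla Q$ with one of $Y,V,\nabla V$ then satisfies
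\begin{equation}\label{cubic}
\|(t+r)[C]_{31}\|_{L_2}\lesssim\ve^3t^{-1+}.
\end{equation}

\emph{Magnetic terms.} We use the identity
\[
2i\beta t\nabla(g\bar h)=(Jg)\bar h-g\,\overline{Jh}.
\]
It applies to $|\psi|^2$, hence to $\omega$, and to $g\bar h$ whenever $g,h$ are first or second derivatives of $\psi$. For such $g,h$ it gives
\[
t[\nabla(\omega g\bar h)]_{31}\lesssim[\nabla\psi]_{35}([J\psi]_{35}+[\psi]_{35}).
\]
To treat the weight $r$, write $x\,\omega g\bar h=\omega(Jg)\bar h-2i\beta t\,\omega(\nabla g)\bar h$ for first derivatives $g,h$. Differentiate, and apply the preceding bound to the last term. With \eqref{psi-improved} we conclude that
\begin{equation}\label{sigma}
\|\sigma\|_{31}+\|(t+r)[\nabla\sigma]_{31}\|_{L_2}\lesssim\ve t^{\gamma/2+}|\nabla\psi|_{35}.
\end{equation}
By \eqref{I1} and the weighted bound for $\bP$, the quantity $\|(t+r)[Y\otimes f]_{31}\|_{L_2}$ obeys the same estimate. By \eqref{I2}, the right side has integral $\lesssim\ve^2S^{\gamma/2+}$ over $I$.

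\emph{Viscous terms.} We have $\nu\|\Xi\|_{30}\lesssim\ve\nu t^{-1/2+}\|u\|_s$. By \eqref{B1} and the Cauchy-Schwarz inequality, this has integral $\lesssim\ve^2S^{0+}$ over $I$. Next insert $\partial_kY=V_k-Q_k$ into $\Xi$. The terms containing $Q_k$ are covered by \eqref{cubic}. The divergence of the others is
\[
\partial_kV_k\cdot\nabla u+2V_k\cdot\nabla\partial_ku .
\]
By \eqref{null}, its contribution in the outer region is $\lesssim\nu\|[\phi]_{32}[u]_{32}\|_{L_2}\lesssim\ve\nu t^{-1/2+}\|u\|_s$. In the inner region it is $\lesssim t\|\eta V\|_{32}|\eta V|_{32}\lesssim\ve t^{\gamma+}|\eta V|_{32}$. Both have already been integrated, so \eqref{n2} is proved.

\medskip
We draw three consequences. First, apply \eqref{radial} to each term $e^{(t-\tau)\cB}G(\tau)$ of Duhamel's formula. Since $\|\nabla G\|_{24}\le n_2/\tau$, we obtain
\[
\lr^{1/2}[\chi]_{21}\lesssim\ve^2+\int_1^t\tau^{-1/2}n_2\,d\tau\lesssim\ve^2 .
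\]
Also $\lr^{1/2}[\cR(Y\otimes V)]_{21}\lesssim\|Y\otimes V\|_{23}\lesssim\ve^2$. Hence
\begin{equation}\label{outer}
\lr^{1/2}[\phi]_{21}\lesssim\ve^2 .
\end{equation}

Second, $\chi^\flat=(\chi_0,\chi'-\bP\chi')$ solves $\partial_t\chi^\flat=\cB\chi^\flat+G^\flat$. Since $x\cdot\nabla$ commutes with $\bP$ and $\cR$, Lemma~\ref{L:wave} and \eqref{n2} give
\[
t\|\eta\nabla\chi^\flat(t)\|_0+\|\tau\eta\nabla\chi^\flat\|_{L_6((1,t);L_\infty)}\lesssim\ve^2t^{\gamma/2+}.
\]
By \eqref{chi}, $\|\nabla\bP\chi'\|_{H^2}\lesssim\|C_{12}\|_{H^2}$. The symbol of $\bP\nabla\cdot$ is Lipschitz, so its commutator with $\eta$ has norm $\lesssim t^{-1}$ on $H^2$. Thus \eqref{chi-def} and \eqref{cubic} imply
\[
\|\eta(V-\nabla^\perp\chi^\flat)\|_{H^2}\lesssim\|C_{12}\|_{H^2}+\|Y\otimes\eta V\|_{H^3}+t^{-1}\|Y\otimes V\|_{H^2}\lesssim\ve^2t^{-3/2+\gamma+}.
\]
This improves \eqref{B3}.

Third, \eqref{n1}, \eqref{Q} and \eqref{sigma} give
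\begin{equation}\label{integrable}
\int_t^T\big(\|N\|_{30}+\|N_{0j}\|_{30}+\|f\|_{30}+\|\cN\|_{30}\big)\,d\tau\lesssim\ve^2t^{-2/5}.
\end{equation}
The linear energy estimate for \eqref{V} then yields $\nu\int_1^T\|\nabla u\|_3^2\,dt\lesssim\ve^4$. By Lemma~\ref{L:annuli}(i), we have $|\nabla u|_1\lesssim|\eta V|_2+t^{-1/2}\|\nabla u\|_3$. Together with \eqref{I2}, this shows that
\begin{equation}\label{b}
b(t):=\frac\ve t+|\nabla\psi|_{20}+|\eta V|_2+\nu|\nabla u|_1\qquad\text{satisfies}\qquad\int_Ib\,dt\lesssim\ve .
\end{equation}
By \eqref{B2} we also have $|\phi|_{21}^2\lesssim b\lesssim\ve$.

\section{Global existence}\label{S:global}

We shall construct a modified energy $\widetilde E\simeq E$ with $\frac d{dt}\widetilde E\lesssim b\widetilde E$. Fix $|a|\le s$ and put
\[
U_\mu=\Gamma^aV_\mu,\qquad Z=\Gamma^aY,\qquad\Psi=\Gamma^a\psi .
\]
The symbol $\cO$ denotes any function whose $L_2$ norm is $\lesssim bE^{1/2}$.

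\begin{lemma}\label{L:comm}
If $h$ is $\psi$ or one of the $V_\rho$, then
\[
\Gamma^a(V_\mu\cdot\nabla h)=V_\mu\cdot\nabla\Gamma^ah+U_\mu\cdot\nabla h+\cO .
\]
\end{lemma}
\begin{proof}
The remainder consists of terms $\Gamma^{a'}V\cdot\nabla\Gamma^{a''}h$ with $|a'|,|a''|\ge1$ and $|a'|+|a''|\le s$. If $a$ is empty, it is $-V\cdot\nabla h$, for which the same argument works.

On an annulus $A$ contained in the inner region, apply Lemma~\ref{L:annuli}(ii) to $\Gamma V$ and $\Gamma\nabla h$ with $n=s-2$. The factors measured in $L_\infty(A)$ are bounded by $|\eta V|_2+|\nabla\psi|_1\le b$.

On any other annulus $\lr\gtrsim t$, and \eqref{null} bounds the term by $Ct^{-1}[\phi]_{|a'|+1}[h]_{|a''|+1}$. Apply Lemma~\ref{L:annuli}(ii) with $n=s-2$ to the derivatives of $\phi$ and $h$ of order at most two. The result is
\[
Ct^{-1}\big(|\phi|_2\|[h]_s\|_{L_2(A)}+|h|_2\|[\phi]_s\|_{L_2(A)}\big).
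\]
Now use \eqref{B2}, square, and sum over the annuli.
\end{proof}

\subsection{Estimates of the $m$-equation}
We have $U_0\cdot\nabla\psi=\cO$. Lemmas~\ref{L:product} and \ref{L:comm} therefore give
\begin{equation}\label{Psi}
\partial_t\Psi=\lambda\Delta\Psi+\cA'\Psi+\cO,\qquad\cA'=(\lambda\mathbf v-u)\cdot\nabla,\qquad\mathbf v=-\frac{4\bar\psi\nabla\psi}{1+|\psi|^2}.
\end{equation}
Since $\nabla\omega=\omega\Re\mathbf v$,
\[
\int\omega\bar\Psi(\Delta\Psi+\mathbf v\cdot\nabla\Psi)\,dx=-\int\omega|\nabla\Psi|^2\,dx+i\int\omega\,(\Im\mathbf v)\cdot\bar\Psi\nabla\Psi\,dx .
\]
Multiply by $\lambda$ and take real parts. The last integral produces $-\frac\beta2\int\omega\Im\mathbf v\cdot\nabla|\Psi|^2$, which we integrate by parts, and a term bounded by $C\alpha b\|\Psi\|_0\|\nabla\Psi\|_0$, which we absorb. Since $|(\partial_t+u\cdot\nabla)\omega|\lesssim b$, it follows that
\begin{equation}\label{E-psi}
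\frac d{dt}\int\omega|\Psi|^2\,dx\lesssim bE .
\end{equation}

\subsection{Estimates of the $u$ and $F$ equations}
On triples $U=(U_0,U_1,U_2)$ of solenoidal fields, define
\[
(\cA U)_0=\bP\big((\partial_j+V_j\cdot\nabla)U_j-u\cdot\nabla U_0\big),\qquad(\cA U)_j=\bP\big((\partial_j+V_j\cdot\nabla)U_0-u\cdot\nabla U_j\big).
\]
This operator is skew-symmetric. By \eqref{V} and Lemma~\ref{L:comm},
\begin{equation}\label{U}
\begin{aligned}
\partial_tU_0&=(\cA U)_0+\nu\Delta U_0+\bP(U_j\cdot\nabla V_j-U_0\cdot\nabla V_0)+\Gamma^af+\cO,\\
\partial_tU_j&=(\cA U)_j+\bP(U_j\cdot\nabla V_0-U_0\cdot\nabla V_j)+\cO .
\end{aligned}
\end{equation}
The terms $U\cdot\nabla V$ decay only like $t^{-1/2}$, and $\Gamma^af$ loses two derivatives. We remove them in turn.

\emph{Step 1: the good unknown.} Let $\widetilde U_\mu=U_\mu+\bP(Z\cdot\nabla V_\mu)$. We have $\|Z\|_{H^1}\lesssim E^{1/2}$, and \eqref{Y} gives $\|\partial_\mu Z-U_\mu\|_0\lesssim|V|_0E^{1/2}$. Hence
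\[
\partial_\mu(Z\cdot\nabla V_\rho)=U_\mu\cdot\nabla V_\rho+Z\cdot\nabla\partial_\mu V_\rho+\cO,\qquad V_\mu\cdot\nabla\bP(Z\cdot\nabla V_\rho)=\cO .
\]
The terms $U_\mu\cdot\nabla V_\rho$ cancel those in \eqref{U}. By \eqref{V}, the terms $Z\cdot\nabla\partial_\mu V_\rho$ combine to $Z\cdot\nabla N_{0j}$ and $Z\cdot\nabla(N+f+\nu\Delta u)$. Since $\bP\nabla\cdot$ maps $W^2_\infty$ to $L_\infty$,
\begin{equation}\label{Linf}
\|(N,N_{0j},f)\|_{W^1_\infty}\lesssim|V\otimes V|_3+|\sigma|_3\lesssim b .
\end{equation}
The viscous terms give
\[
\nu Z\cdot\nabla\Delta u-\nu\Delta(Z\cdot\nabla u)=-\nu\partial_k(\partial_kZ\cdot\nabla u)-\nu\partial_kZ\cdot\nabla\partial_ku,
\]
and the last term is $\cO$. Consequently,
\begin{equation}\label{Utilde}
(\partial_t-\cA-\nu\Delta\Pi)\widetilde U=(\Gamma^af+\nu\bP\nabla\cdot g,0,0)+\cO,\qquad\|g\|_0^2\lesssim bE .
\end{equation}

\emph{Step 2: the magnetic stress.} Let $\boldsymbol\Psi=(\Gamma^c\psi)_{|c|\le s}$. Call a real-linear operator \emph{admissible of order $d$} if it is a finite sum of compositions, each made of
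\begin{itemize}
\item the multipliers $\bP$, $\partial_k$, $(\Delta-1)^{-1}$, whose orders $0,1,-2$ add up to at most $d$;
\item complex conjugations, and multiplications by smooth functions of $\psi$, $V$ and their $\Gamma$-derivatives, at least one of which contains a factor $\Gamma^c\nabla\psi$.
\end{itemize}
If $K$ is admissible of order $d$, then $[\Delta,K]$, $\cA K$ and $K\cA'$ are admissible of order $d+1$. In the operators below, the coefficients involve at most six vector fields and act on spaces $H^n$ with $|n|\le6$. Their time derivatives are given by \eqref{V} and \eqref{psi}. Therefore \eqref{B2} implies
\begin{equation}\label{K}
\|K\|_{L_2\to L_2}+\|\partial_tK\|_{L_2\to L_2}\lesssim b\qquad\text{if }d\le0 .
\end{equation}

Expand $\Gamma^a\nabla\cdot\sigma$ by the Leibniz rule. Products in which every factor has order at most $s$ are $\cO$ by Lemma~\ref{L:product}. In any other product, one factor is $\nabla^l\Gamma^c\psi$ with $l\le2$ and $|c|\le s$, or its conjugate. The remaining factors have total order at most two and include a gradient of $\psi$. Thus
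\[
(\Gamma^af,0,0)=B\boldsymbol\Psi+\cO,
\]
where $B$ is admissible of order $2$ and has solenoidal values.

For $K$ admissible of order at most zero, \eqref{Psi} and \eqref{K} give
\[
(\partial_t-\cA-\nu\Delta\Pi)K\boldsymbol\Psi=\mathcal C(K)\boldsymbol\Psi+\cO,\qquad\mathcal C(K):=K\lambda\Delta-\nu\Delta\Pi K+K\cA'-\cA K .
\]
Let $\nu_0=\nu$ and $\nu_1=\nu_2=0$, and note that $|\lambda-\nu_\mu|\ge\beta$. For any $B$ admissible of order $d\le2$, define $\cK B$ by
\[
(\cK B)_\mu=B_\mu\circ(\lambda-\nu_\mu)^{-1}(\Delta-1)^{-1}\qquad\text{(no summation)}.
\]
It is admissible of order $d-2$. For $K=\cK B$, real-linearity gives
\[
K_\mu\lambda\Delta-\nu_\mu\Delta K_\mu=B_\mu+B_\mu(\Delta-1)^{-1}-\nu_\mu[\Delta,K_\mu].
\]
Hence $\mathcal C(\cK B)=B-B'$, where $B'$ is admissible of order $d-1$ and again has solenoidal values. Applying this twice, we see that $K=\cK B+\cK B'$ has order zero and that $\mathcal C(K)-B$ has order zero.

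The solenoidal triple $\widehat U=\widetilde U-K\boldsymbol\Psi$ therefore satisfies \eqref{Utilde} without the term $\Gamma^af$. Testing with $\widehat U$ yields
\begin{equation}\label{E-U}
\frac d{dt}\|\widehat U\|_0^2+\nu\|\nabla\widehat U_0\|_0^2\lesssim bE,\qquad\|\widehat U-U\|_0^2\lesssim bE .
\end{equation}

\subsection{Estimates of the stream functions}
It remains to control the low frequencies of $\phi$. We estimate $\Gamma^a\chi$ in $H^{-2}$, where losses of derivatives are harmless. By \eqref{chi-def},
\begin{equation}\label{chi-phi}
\|\chi-\phi\|_s^2\lesssim bE .
\end{equation}
Restoring the dependence on $a$, we set
\begin{align*}
\widetilde E&=\sum_{|a|\le s}\Big(\|\widehat U\|_0^2+\|\Gamma^a\chi\|_{H^{-2}}^2+\int\omega|\Psi|^2\,dx\Big),\\
\cD&=\nu\sum_{|a|\le s}\Big(\|\nabla\widehat U_0\|_0^2+\|\nabla\Gamma^a\chi_0\|_{H^{-2}}^2\Big).
\end{align*}
Apply the inequality $\|h\|_0\lesssim\|\nabla h\|_0+\|h\|_{H^{-2}}$ to $\Gamma^a\phi$ and to $\widehat U_0$. Together with \eqref{E-U}, \eqref{chi-phi} and $b\lesssim\ve$, it gives
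\begin{equation}\label{equiv}
\widetilde E\simeq E,\qquad\nu\|u\|_s^2\lesssim\cD+bE .
\end{equation}

We claim that every term $C$ of $C_0$ and $C_{0j}$ other than $\nu\Xi$ satisfies $\|\Gamma^aC\|_{H^{-2}}\lesssim bE^{1/2}$. For $Q_\mu\otimes V_\rho$ this follows from Lemma~\ref{L:annuli}(ii). In $\Gamma^a\sigma$, the terms containing $\nabla\Psi$ are bounded in $H^{-1}$ and the others by Lemma~\ref{L:product}. Hence
\[
\|\Gamma^a\sigma\|_{H^{-1}}+\|\sigma\|_{s-1}\lesssim bE^{1/2}.
\]
Consequently each $M\in\{N,N_{0j},f\}$ satisfies
\[
\|\Gamma^aM\|_{H^{-2}}+\|M\|_{s-2}\lesssim(bE)^{1/2}.
\]
In $\Gamma^a(Y\otimes M)$, the terms with at most one vector field on $Y$ are thus $\lesssim|Y|_3(bE)^{1/2}$ in $H^{-2}$. By Lemma~\ref{L:annuli}(ii), the others are $\lesssim|Y|_2\|M\|_{s-2}+|M|_0\|Y\|_s$ in $L_2$. In view of \eqref{Linf}, the claim follows.

For the viscous term, write $\Xi=\partial_k(\partial_kY\otimes u)+\partial_kY\otimes\partial_ku$. Lemma~\ref{L:annuli}(ii) gives
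\[
\|\nabla Y\otimes u\|_s\lesssim|V|_0E^{1/2},\qquad\|\Gamma^a(\partial_kY\otimes\partial_ku)\|_{H^{-1}}\lesssim|V|_1\|u\|_s+|\nabla u|_0E^{1/2}.
\]
In the second estimate, only the term $\partial_kY\otimes\partial_kU_0$ needs the norm of $H^{-1}$. We integrate the first part of $\Xi$ by parts and use \eqref{equiv} to obtain
\[
\nu\big|(\cR\Gamma^a\Xi\,|\,\Gamma^a\chi_0)_{H^{-2}}\big|\lesssim(bE\cD)^{1/2}+bE .
\]
Since $\cL$ is skew-symmetric on $H^{-2}$, it follows that
\begin{equation}\label{E-chi}
\frac d{dt}\|\Gamma^a\chi\|_{H^{-2}}^2+2\nu\|\nabla\Gamma^a\chi_0\|_{H^{-2}}^2\lesssim(bE\cD)^{1/2}+bE .
\end{equation}

\subsection{Control of the higher order norms}\label{S:close}
Adding \eqref{E-psi}, \eqref{E-U} and \eqref{E-chi} over $|a|\le s$ gives
\[
\frac d{dt}\widetilde E+\frac12\cD\le Cb\widetilde E .
\]
By \eqref{b}, $\int_1^tb\,d\tau\lesssim\ve\log(2t)$. Gronwall's inequality and \eqref{equiv} yield
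\begin{equation}\label{growth}
E(t)+\nu\int_1^t\|u\|_s^2\,d\tau\lesssim\ve^4t^{C\ve}.
\end{equation}
This improves \eqref{B1} once $C\ve\le2\delta$.

Interpolating the improved bounds \eqref{B1} and \eqref{B3} as in Lemma~\ref{L:interp}, we find $\|\eta V\|_{22}\lesssim\ve^2t^{-1+\gamma+}$. Morrey's inequality on the disc $\{r\le c_0t\}$ then gives, in the inner region,
\[
[\phi]_{21}\lesssim t^{-1}\|\phi\|_{21}+t^{1/3}\|[\eta V]_{21}\|_{L_3}\lesssim\ve^2t^{-2/3+\gamma+}\lesssim\ve^2t^{-1/2}.
\]
Together with \eqref{outer}, this improves the first half of \eqref{B2}. Proposition~\ref{P:boot} is proved. \qed

\subsection{Proof of the main theorems}\label{S:proofs}
Let $\nu,\alpha>0$. The quantities in \eqref{boot} are finite and continuous in time by Lemmas~\ref{L:local} and \ref{L:annuli}(i). For $J\psi$ this uses Duhamel's formula and the fact that $\lr[\cN]_n$ is locally bounded in time with values in $L_2$, by \eqref{null} and Lemma~\ref{L:annuli}(i). At $t=1$ these quantities are $\lesssim\ve_0=\ve^2$. By Proposition~\ref{P:boot} and continuity, the improved bounds hold on $[1,T_*)$. Lemma~\ref{L:local} and \eqref{growth} give $T_*=\infty$, together with the estimates of Theorem~\ref{T:global}.

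To reach the remaining parameter values, let $z,z'$ be solutions in the class of Theorem~\ref{T:global} with the same data and with parameters $(\nu,\alpha),(\nu',\alpha')\in[0,1]^2$. We claim that
\begin{equation}\label{diff}
\sup_{1\le t\le T}\|z(t)-z'(t)\|_{L_2}\le C_T(|\nu-\nu'|+|\alpha-\alpha'|),
\end{equation}
where $C_T$ depends only on $T$, $\beta$ and bounds for $z,z'$ in $C([1,T];H^5)$.

Denote differences by a tilde. Write the magnetic force as $-(\nabla m)\Delta m$ modulo a gradient, and the damping term as $\alpha(\Delta m+|\nabla m|^2m)$. Test the equations for the differences with $\tilde u$, $\tilde F$ and $\tilde m-\Delta\tilde m$. The terms that could lose a derivative behave as follows.
\begin{itemize}
\item The terms $(Fe_j\cdot\nabla\tilde Fe_j|\tilde u)$ and $(Fe_j\cdot\nabla\tilde u|\tilde Fe_j)$ cancel.
\item The two coupling terms $\pm(\tilde u\cdot\nabla m'|\Delta\tilde m)$ cancel.
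\item The term $(m\times\Delta\tilde m|\Delta\tilde m)$ vanishes.
\item The transport terms and the terms $(\tilde m\times\Delta m'|\Delta\tilde m)$, $(m\times\Delta\tilde m|\tilde m)$ are harmless after an integration by parts.
\item The term $\alpha(|\nabla m|^2m-|\nabla m'|^2m'|\Delta\tilde m)$ is absorbed by $\alpha\|\Delta\tilde m\|_{L_2}^2$.
\end{itemize}
Gronwall's inequality for $\|\tilde u\|_{L_2}^2+\|\tilde F\|_{L_2}^2+\|\tilde m\|_{H^1}^2$ now gives \eqref{diff}.

Estimate \eqref{diff} implies uniqueness. Interpolated with \eqref{growth}, it shows that $(\nu,\alpha)\mapsto z^{\nu,\alpha}$ is uniformly continuous from $(0,1]^2$ to $C([1,T];H^{s-1})$ for every $T$. The continuous extension to $[0,1]^2$ consists of solutions, which inherit the uniform bounds. This proves Theorem~\ref{T:global}.

Theorem~\ref{T:limit}(i) follows from this continuity for $t\le T$ and from \eqref{decay} for $t\ge T$, with $T$ large. For (ii), note that \eqref{integrable}, with $H^{30}$ norms, passes to the limit $\nu=\alpha=0$. The linear groups of \eqref{V} and \eqref{psi} are then unitary on $H^{30}$. So Duhamel's formula gives linear solutions $V^+,\psi^+$ with
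\[
\|(V-V^+,\psi-\psi^+)(t)\|_{H^{30}}\lesssim\ve_0t^{-2/5}.
\]
Finally, $m_1-im_2-2\psi=-2|\psi|^2\psi/(1+|\psi|^2)$ has $H^{30}$ norm $\lesssim\ve_0t^{-1+}$, by \eqref{psi-improved} and \eqref{growth}. \qed

\appendix
\section{Uniform estimates for the linearized system}

We use the two estimates of Strichartz \cite{Str} on $\bR\times\bR^2$:
\begin{equation}\label{Str}
\|e^{i\beta t\Delta}g\|_{L_4(\bR^3)}\lesssim\|g\|_{L_2},\qquad\|e^{\pm it|\nabla|}g\|_{L_6(\bR^3)}\lesssim\|g\|_{H^{1/2}} .
\end{equation}

\begin{lemma}\label{L:schr}
Let $\partial_t\psi-\lambda\Delta\psi=\cN$ on $[1,T]$. Put $D=\|\lr[\psi(1)]_{n+5}\|_{L_2}$ and $n_1(t)=\|(t+r)[\cN]_{n+5}\|_{L_2}$. Then, uniformly in $\alpha\in[0,1]$,
\begin{align}
(\lr t)^{1/2}[\psi]_n&\lesssim D+\int_1^t\tau^{-1/2}n_1\,d\tau,\label{A1}\\
\|J\psi(t)\|_{n+4}+\|J\psi\|_{L_4((1,t);L_\infty)}&\lesssim t^\delta\Big(D+\int_1^tn_1\,d\tau\Big).\label{A2}
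\end{align}
\end{lemma}
\begin{proof}
We have $J=e^{i\beta t\Delta}x\,e^{-i\beta t\Delta}$. The Duhamel integrand is
\[
h=e^{i\beta t\Delta}e^{\vartheta\Delta}g,\qquad\vartheta=\alpha(t-\tau),\qquad g=e^{-i\beta\tau\Delta}\cN(\tau).
\]
The initial datum gives a term of the same form with $\tau=1$. With all sums taken over $|a|\le n+4$, let
\[
X_0=\sum\|\Gamma^ag\|_{L_2}\lesssim n_1/\tau,\qquad X_1=\sum\|\langle x\rangle\Gamma^ag\|_{L_2}\lesssim n_1 .
\]
In two dimensions, $\sum\|\Gamma^ag\|_{L_{4/3}}\lesssim(X_0X_1)^{1/2}$. The heat kernel bounds and the identity $xe^{\vartheta\Delta}=e^{\vartheta\Delta}(x-2\vartheta\nabla)$ give
\[
\sum\|\Gamma^ah\|_{L_2}\lesssim\min\{X_0,\vartheta^{-1/4}(X_0X_1)^{1/2}\},\qquad\sum\|J\Gamma^ah\|_{L_2}\lesssim X_1+\vartheta^{1/4}(X_0X_1)^{1/2}.
\]
The product of these two sums is $\lesssim X_0X_1$. Apply the first bound of \eqref{radial} to $e^{-ir^2/(4\beta t)}\Gamma^ah$, whose gradient has modulus $|J\Gamma^ah|/(2\beta t)$. This yields $rt[h]_{n+2}^2\lesssim X_0X_1$. Lemma~\ref{L:annuli}(i) on $A_0$ then gives $\lr t[h]_n^2\lesssim n_1^2/\tau$, and \eqref{A1} follows.

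For \eqref{A2} we use
\[
(\partial_t-\lambda\Delta)J\Gamma^a\psi=J\Gamma^a\cN-2\alpha\nabla\Gamma^a\psi .
\]
With $1/p=1-\delta$ we have $\|\Gamma^ag\|_{L_p}\lesssim X_1$. Hence $\alpha\|\nabla\Gamma^ah\|_{L_2}\lesssim\alpha\vartheta^{-1+\delta}X_1\le(t-\tau)^{-1+\delta}X_1$. The right side of the equation is therefore bounded in $L_1((1,t);L_2)$ by the right side of \eqref{A2}. Since $e^{\alpha t\Delta}$ is a contraction on $L_2$ and $L_4$, the energy estimate and the first estimate in \eqref{Str} hold uniformly for $e^{\lambda t\Delta}$. We conclude with $W^1_4\hookrightarrow L_\infty$.
\end{proof}

\begin{lemma}\label{L:wave}
There is an absolute constant $c_0\in(0,1/4]$ with the following property. Let $\partial_t\chi=\cB\chi+G$ on $[1,T]$, with $\curl\chi'=\curl G'=0$. Then, uniformly in $\nu\in[0,1]$,
\[
t\|\eta\nabla\chi(t)\|_{L_2}+\|\tau\eta\nabla\chi\|_{L_6((1,t);L_\infty)}\lesssim\log^2(2t)\,X,
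\]
where $X=\|(\chi,x\cdot\nabla\chi)(1)\|_{H^6}+\int_1^t\|(G,\tau\nabla G,x\cdot\nabla G)\|_{H^6}\,d\tau$.
\end{lemma}
\begin{proof}
Consider first $G=0$. Write $\hat\chi=(y_0,y_1\xi/|\xi|)$, and put $\kappa=\nu|\xi|^2/(1+|\xi|^2)\le1$. Then
\[
\dot y_0=i|\xi|y_1-\nu|\xi|^2y_0,\qquad\dot y_1=i|\xi|y_0 .
\]
Following Kawashima \cite{Kaw}, we use a compensated energy, which is comparable to $|y|^2$:
\[
\frac d{dt}\Big(|y|^2-\frac{\nu|\xi|}{2(1+|\xi|^2)}\Im(y_0\bar y_1)\Big)\le-\frac\kappa4|y|^2 .
\]
Thus the symbol of $e^{t\cB}$ on curl-free data is $O(e^{-c\kappa t})$, and
\[
\nu\|\Delta e^{t\cB}g\|_{H^l}\lesssim(1+t)^{-1}\|g\|_{H^{l+2}}.
\]
Now let $\partial_t\zeta=\cB\zeta+g$ with $\zeta'$ and $g'$ curl-free. Duhamel's formula bounds $\nu\Delta\zeta$ in $L_1(H^l)$. We may then treat $\nu\Delta\Pi\zeta$ as a source for the wave group $e^{t\cL}$ and apply \eqref{Str}. On $(1,t)$ this gives
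\begin{equation}\label{A3}
\|\zeta\|_{L_\infty(H^l)}+\nu\|\Delta\zeta\|_{L_1(H^l)}+\|\zeta\|_{L_6(W^{l-1}_6)}\lesssim\log(2t)\big(\|\zeta(1)\|_{H^{l+2}}+\|g\|_{L_1(H^{l+2})}\big).
\end{equation}

Apply \eqref{A3} to $\chi$ with $l=4$. Then apply it with $l=2$ to $\zeta_1=(t\cB+x\cdot\nabla)\chi$ and $\zeta_2=\nu t\Delta\chi$, which satisfy
\[
(\partial_t-\cB)\zeta_1=(t\cB+x\cdot\nabla)G-\nu\Delta\Pi\chi,\qquad(\partial_t-\cB)\zeta_2=\nu t\Delta G+\nu\Delta\chi .
\]
With $\cS=t\cL+x\cdot\nabla$ we have $\cS\chi=\zeta_1-\Pi\zeta_2$. Therefore
\begin{equation}\label{A4}
\|(\chi,\cS\chi)\|_{L_\infty(H^2)}+\|(\chi,\cS\chi)\|_{L_6(W^1_6)}\lesssim\log^2(2t)\,X .
\end{equation}

For $p\in\{2,6\}$, the Calder\'on-Zygmund inequality gives $\|\nabla h\|_{L_p}\le C_*(\|\cL h\|_{L_p}+\|\curl h'\|_{L_p})$ with an absolute constant $C_*\ge1$. Take $h=\eta\chi$, substitute $t\cL\chi=\cS\chi-x\cdot\nabla\chi$, and use $r\le2c_0t$ on the support of $\eta$:
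\[
t\|\eta\nabla\chi\|_{L_p}\le C_*\|\cS\chi\|_{L_p}+2c_0C_*\,t\|\eta\nabla\chi\|_{L_p}+C\|\chi\|_{L_p}.
\]
With $c_0=1/(4C_*)$, the middle term is absorbed. The same argument applies to $\partial_k\chi$, since $\cS\partial_k=\partial_k\cS-\partial_k$. Hence
\[
t\|\eta\nabla\chi\|_{W^1_p}\lesssim\|(\chi,\cS\chi)\|_{W^1_p}.
\]
The lemma follows from \eqref{A4} and $W^1_6\hookrightarrow L_\infty$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ali} S.~Alinhac, Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels. \emph{Comm. Partial Differential Equations} 14 (1989).
\bibitem{BIKT} I.~Bejenaru, A.~Ionescu, C.~Kenig, D.~Tataru, Global Schr\"odinger maps in dimensions $d\ge2$: small data in the critical Sobolev spaces. \emph{Ann. of Math.} 173 (2011).
\bibitem{BFLS} B.~Bene\v{s}ov\'a, J.~Forster, C.~Liu, A.~Schl\"omerkemper, Existence of weak solutions to an evolutionary model for magnetoelasticity. \emph{SIAM J. Math. Anal.} 50 (2018).
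\bibitem{CLLM} Y.~Cai, Z.~Lei, F.~Lin, N.~Masmoudi, Vanishing viscosity limit for incompressible viscoelasticity in two dimensions. \emph{Comm. Pure Appl. Math.} 72 (2019).
\bibitem{CZ} Y.~Chen, P.~Zhang, The global existence of small solutions to the incompressible viscoelastic fluid system in 2 and 3 space dimensions. \emph{Comm. Partial Differential Equations} 31 (2006).
\bibitem{NSSM} Decay and asymptotic behavior for the two dimensional Navier-Stokes-Schr\"odinger map system. Preprint, arXiv:2612.36644.
\bibitem{GH} Z.~Guo, C.~Huang, The inviscid limit for the Landau-Lifshitz-Gilbert equation in the critical Besov space. arXiv:1508.07118.
\bibitem{HHJZ} X.~Hao, J.~Huang, N.~Jiang, L.~Zhao, Asymptotic behavior of 3-D evolutionary model of magnetoelasticity for small data. arXiv:2402.11587.
\bibitem{HZ} J.~Huang, L.~Zhao, Asymptotic behaviors of incompressible Schr\"odinger flow for small data in three dimensions. arXiv:2105.00390.
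\bibitem{JLL} N.~Jiang, H.~Liu, Y.-L.~Luo, Global classical solutions to an evolutionary model for magnetoelasticity. arXiv:1904.09531.
\bibitem{Kaw} S.~Kawashima, \emph{Systems of a hyperbolic-parabolic composite type, with applications to the equations of magnetohydrodynamics}. Thesis, Kyoto University.
\bibitem{KS} S.~Klainerman, T.~Sideris, On almost global existence for nonrelativistic wave equations in 3D. \emph{Comm. Pure Appl. Math.} 49 (1996).
\bibitem{Lei} Z.~Lei, Global well-posedness of incompressible elastodynamics in two dimensions. \emph{Comm. Pure Appl. Math.} 69 (2016).
\bibitem{LSZ} Z.~Li, X.~Sun, L.~Zhao, Optimal decay and pointwise asymptotics for two dimensional Schr\"odinger maps. arXiv:2611.37064.
\bibitem{LLZ} F.~Lin, C.~Liu, P.~Zhang, On hydrodynamics of viscoelastic fluids. \emph{Comm. Pure Appl. Math.} 58 (2005).
\bibitem{SS} Y.~Shao, G.~Simonett, Global solutions for non-isothermal magnetoviscoelastic fluids in the absence of deformation diffusion. arXiv:2609.32853.
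\bibitem{Sha} J.~Shatah, Normal forms and quadratic nonlinear Klein-Gordon equations. \emph{Comm. Pure Appl. Math.} 38 (1985).
\bibitem{ST} T.~Sideris, B.~Thomases, Global existence for three-dimensional incompressible isotropic elastodynamics via the incompressible limit. \emph{Comm. Pure Appl. Math.} 58 (2005).
\bibitem{Stein} E.~M.~Stein, Note on singular integrals. \emph{Proc. Amer. Math. Soc.} 8 (1957).
\bibitem{Str} R.~Strichartz, Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations. \emph{Duke Math. J.} 44 (1977).
\bibitem{Wang} X.~Wang, Global existence for the 2D incompressible isotropic elastodynamics for small initial data. \emph{Ann. Henri Poincar\'e} 18 (2017).
\end{thebibliography}

\end{document}
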